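# Optimal Impartial Selection of Exactly Two Agents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how a group can fill exactly two positions based on nominations among its members, when no member's nominations may affect their own probability of being selected. Bjelde, Fischer, and Klimm showed that an impartial mechanism can guarantee $\frac{7}{12}$ of the nominations received by the best pair, and that none can guarantee more than $\frac23$. We close this gap with a mechanism that guarantees $\frac23$ for every number of agents. It builds on a mechanism with predictions due to Cembrano, Fischer, and Klimm but needs no prediction, as each agent takes the role of the predicted one in turn. For mechanisms that may leave a position empty, we improve the best known guarantee from $\frac23$ to $\frac9{13}$.

## 1 Introduction

Many groups fill a fixed number of positions from their own ranks. A society elects two co-chairs, and a department sends two delegates to a senate. The members are well placed to judge each other, but a member who wants a position has a reason to withhold support from a strong rival. A mechanism is *impartial* if it removes this reason, by making the probability of selecting each agent independent of that agent's nominations.

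Nominations are modeled as the edges of a directed graph. A mechanism for selecting $k$ vertices is *$\alpha$-optimal* if, on every graph, the expected total indegree of its selection is at least $\alpha$ times that of the best $k$ vertices. It is *exact* if it always selects $k$ vertices. Deterministic exact impartial mechanisms admit no positive guarantee [1], so randomization is necessary.

For $k=1$, the best possible guarantee is $\frac12$ and is attained by the permutation mechanism [8]. For exact selection with $k=2$, Bjelde, Fischer, and Klimm [2] proved a lower bound of $\frac7{12}$ and an upper bound of $\frac23$. To our knowledge, neither has been improved since.

Exactness is a real obstacle. Running the permutation mechanism in both directions is $\frac23$-optimal [2], but both runs may return the same vertex. One cannot simply appoint a substitute in that case, because the substitute's nominations may determine whether the vacancy arises.

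**Our Results.** We determine the optimal guarantee for selecting exactly two vertices. The table compares our bounds with earlier ones.

| Number selected | Previous guarantee [2] | This paper | Upper bound [2] |
|---|---|---|---|
| exactly two | $7/12$ | $2/3$ | $2/3$ |
| up to two | $2/3$ | $9/13$ | $3/4$ |

Our starting point is the $1$-permutation mechanism of Cembrano, Fischer, and Klimm [5], which puts a predicted vertex at the end of an otherwise random permutation. All incoming edges of that vertex are then observed, and none of its outgoing edges. In their setting, the second property causes a loss of robustness. For us it is an asset, since the predicted vertex can absorb any probability taken from other vertices without violating impartiality. We let every vertex serve as the prediction, cap the probabilities of all others, and hand it the surplus. Doubling the average yields an exact, impartial, and $\frac23$-optimal mechanism (Theorem 4.1).

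The analysis rests on an exchange property of the permutation mechanism that holds for arbitrary outdegrees (Lemma 3.1). As a by-product, the permutation mechanism is $\frac23$-optimal for $k=1$ when nobody abstains (Corollary 3.3). Its guarantee in this setting was known to lie between $\frac{67}{108}$ and $\frac23$ [8].

We finally consider the selection of up to two vertices. We obtain a guarantee of $\frac34$ on all graphs except one, up to isomorphism and isolated vertices (Theorem 5.1), and of $\frac9{13}$ in general (Corollary 5.2). We do not close the gap for this second problem.

**Related Work.** Impartial selection goes back to Alon et al. [1] and Holzman and Moulin [9]; Olckers and Walsh [10] give a survey. Selecting a variable number of agents has been studied axiomatically [11] and in terms of approximation [2, 6].

Giving a residual to an agent whose report is ignored is an idea of de Clippel, Moulin, and Tideman [7], who used it to divide a resource exactly. Fischer and Klimm [8] and Bousquet, Norin, and Vetta [3] exploited the fact that a vertex that defeats the best one in the permutation mechanism must itself be good. Cembrano, Fischer, and Klimm [4, 5] made this quantitative for outdegree one by exchanging a vertex with an in-neighbor, and in particular proved Corollary 3.3 for that case. Our exchange argument adapts theirs. Conditioning on the order of the two best vertices follows Bjelde et al. [2].

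## 2 Preliminaries

Let $\mathcal G_n$ be the set of directed graphs $G=([n],E)$ without loops or parallel edges, where $n\ge2$. We write $d_i$ for the indegree of $i$, $\Delta$ for the maximum indegree, and $\Delta_2=\max_{i\ne j}(d_i+d_j)$. The graph $G_{-i}$ is obtained by deleting the outgoing edges of $i$.

A *$2$-selection mechanism* is a family of functions $f\colon\mathcal G_n\to[0,1]^n$ with $\sum_i f_i(G)\le2$. It is *exact* if equality always holds. Every such vector is the vector of marginals of a lottery over sets of size at most two [2, Lemma 2.1], and these sets are pairs in the exact case. The mechanism is *impartial* if $f_i(G)$ depends only on $G_{-i}$. It is *$\alpha$-optimal* if $\sum_i f_i(G)d_i\ge\alpha\Delta_2$ for all $n$ and $G\in\mathcal G_n$.

For a permutation $\pi$ of $[n]$, write $i\prec j$ if $i$ is to the left of $j$. The *score* $\sigma_\pi(i)$ is the number of in-neighbors of $i$ to its left, and $M(\pi)=\max_i\sigma_\pi(i)$. We omit $\pi$ when it is clear.

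> **Algorithm 1: Permutation mechanism [8]**
> **Input:** graph $G$, permutation $\pi$. **Output:** vertex $w(\pi)$.
> 1. Set the candidate $w$ to $\pi_1$.
> 2. For $j=\pi_2,\dots,\pi_n$: if $\sigma(j)-\mathbf 1_{(w,j)\in E}\ge\sigma(w)$, set $w\gets j$.
> 3. Return $w$.

**Lemma 2.1** ([8, 3]). *For every $\pi$ and $i$, whether $w(\pi)=i$ depends only on $G_{-i}$. Moreover, $\sigma(w(\pi))=M(\pi)$.*

Three further facts can be read off the algorithm. The outgoing edges of the last vertex are never inspected. The last vertex is returned whenever $M=0$. Finally,
$$
i\prec j\ \text{ and }\ \sigma(j)-\mathbf 1_{(i,j)\in E}\ge\sigma(i)\quad\Longrightarrow\quad w\ne i. \tag{1}
$$

Throughout, $Z$ is either empty or a singleton $\{z\}$. We let $\Pi(Z)$ be the set of all permutations in the first case, and the set of those ending in $z$ in the second. Probabilities refer to a uniformly random $\pi\in\Pi(Z)$, and $q_i=\mathbb P[w=i]$. The two cases give the *uniform permutation mechanism* [8] and the *$1$-permutation mechanism* with prediction $z$ [5].

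## 3 Selecting a Single Vertex

In this section, we bound the indegree selected by Algorithm 1 more sharply than by its score. The basic observation is that a permutation with low scores gives rise to others in which a prescribed vertex wins.

**Lemma 3.1.** *Let $a_1,\dots,a_r$ be the first $r$ in-neighbors of $v$ to its right in $\pi$, in this order. Obtain $\pi'$ by placing $a_1,\dots,a_r,v$ in the positions of $v,a_1,\dots,a_r$, respectively. If $\sigma_{\pi'}(v)>M(\pi)$, then $w(\pi')=v$.*

We apply the lemma to the later of two vertices. Fix $Z$ and distinct $u,v\notin Z$. Let $k_v$ be the number of in-neighbors of $v$ outside $Z\cup\{u\}$, and let $t_v\in\{0,1\}$ be the number in $Z$. Set
$$
X_v=\begin{cases}d_v&\text{if }w=v,\\ \min\{M,\,d_v-t_v\}&\text{otherwise,}\end{cases}
$$
so that $X_v\le d_w$. Define $k_u$, $t_u$, and $X_u$ symmetrically.

**Lemma 3.2.** *The permutations in $\Pi(Z)$ with $u\prec v$ can be partitioned into sequences, called chains, with the following properties.*

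*(i) The lengths of the chains are $1,\dots,k_v+1$, and each length occurs equally often.*

*(ii) Along a chain, $\sigma(u)$ is constant, while $\sigma(v)$ increases in steps of one and ends at $d_v-t_v$.*

*(iii) The sum of $d_v-X_v$ over the last $j$ members of a chain is at most $\lfloor (j+t_v)^2/4\rfloor$.*

*Consequently, $\mathbb E[X_v\mid u\prec v]\ge d_v-\ell(k_v,t_v)$, where*
$$
\ell(k,t)=\binom{k+2}{2}^{-1}\sum_{L=1}^{k+1}\left\lfloor\frac{(L+t)^2}{4}\right\rfloor .
$$

Both lemmas are proved in Appendix A, together with the following consequence.

**Corollary 3.3.** *The uniform permutation mechanism satisfies $\mathbb E[d_w]\ge\frac23\Delta$ on every graph with $\Delta\ge2$, and on every graph in which all outdegrees are positive.*

## 4 Selecting Exactly Two Vertices

Doubling an impartial distribution over vertices gives an exact $2$-selection mechanism, provided that no vertex has probability above $\frac12$. Our mechanism enforces this condition. A vertex may receive probability $1$ when it is the prediction, so we cap it slightly below $\frac12$ in the other $n-1$ cases.

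> **Algorithm 2: Residual permutation mechanism**
> **Input:** graph $G\in\mathcal G_n$. **Output:** vector $f(G)$.
> 1. Set $c\gets\frac{n-2}{2(n-1)}$.
> 2. For each $z\in[n]$, let $q^z$ be the distribution of the $1$-permutation mechanism with prediction $z$. Set $r^z_i\gets\min\{q^z_i,c\}$ for $i\ne z$, and $r^z_z\gets1-\sum_{i\ne z}r^z_i$.
> 3. Return $f(G)=\frac2n\sum_{z\in[n]}r^z$.

**Theorem 4.1.** *The residual permutation mechanism is an exact, impartial, and $\frac23$-optimal $2$-selection mechanism.*

The proof is in Appendix B, and we outline it here. Let $u$ and $v$ be two vertices of largest indegree. When one of them is the prediction, we obtain at least its full indegree. For the other predictions, we compare the cap $c$ with the cap $\frac12$ by means of the quantity
$$
W(Z)=\sum_{i\notin Z}\min\{1,2q_i\}\,d_i+\sum_{i\in Z}2q_id_i .
$$
A cap of $\frac12$ is convenient because the expected score of a vertex outside $Z$ is at most half its indegree. This gives the next lemma.

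**Lemma 4.2.** *Let $u,v\notin Z$ be distinct.*

*(i) The term of any vertex $i$ in $W(Z)$ is at least $2\,\mathbb E[M\mathbf 1_{w=i}]$. It equals $2q_id_i$ if $q_i\le\frac12$.*

*(ii) If $q_u,q_v\le\frac12$, then $W(Z)\ge\mathbb E[X_u\mid v\prec u]+\mathbb E[X_v\mid u\prec v]$.*

*(iii) If $q_u>\frac12$, then $W(Z)\ge d_u+\mathbb E[X_v\mathbf 1_{w\ne u}\mid u\prec v]$.*

Lowering the cap to $c$ costs at most a factor of $\frac{n-2}{n-1}$. When both indegrees are at least two, the gain from Lemma 3.2 pays for this, apart from one configuration with $n=5$. That configuration and smaller indegrees are handled directly.

## 5 Selecting up to Two Vertices

If a position may remain empty, the surplus can be discarded. The *truncated permutation mechanism* sets $f_i(G)=\min\{1,2q_i\}$, where $q$ is the distribution of the uniform permutation mechanism. Call a graph a *cherry* if it has exactly two edges and these have the same tail. We call their heads the *leaves*.

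**Theorem 5.1.** *The truncated permutation mechanism is impartial, and it is $\frac34$-optimal on every graph that is not a cherry.*

On a cherry, each leaf receives probability $\frac23$. Scaling down all probabilities makes room to raise this value.

**Corollary 5.2.** *There is an impartial and $\frac9{13}$-optimal $2$-selection mechanism.*

Both proofs are in Appendix C.

## 6 Upper Bounds

We compare our guarantees with the known impossibility results.

**Proposition 6.1** (Bjelde et al. [2]). *If an impartial $2$-selection mechanism is $\alpha$-optimal, then $\alpha\le\frac34$. If it is also exact, then $\alpha\le\frac23$.*

The second bound is quickly verified. In the empty graph on three vertices, an exact mechanism selects some vertex with probability at least $\frac23$. That vertex keeps its probability when it nominates the other two. The expected total indegree is then at most $\frac43$, while $\Delta_2=2$.

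Together with Theorem 4.1 and Corollary 5.2, we obtain the following.

**Corollary 6.2.** *The best guarantee of an exact impartial $2$-selection mechanism is $\frac23$. Without exactness, the best guarantee is strictly larger.*

## 7 Discussion

We have determined the optimal guarantee for exact $2$-selection over all group sizes. The upper bound uses three agents, and we have not determined the best guarantee for each fixed $n\ge4$. For the selection of up to two agents, the optimum lies between $\frac9{13}$ and $\frac34$.

Our mechanisms modify marginal probabilities, and we make no claim that these can be computed in polynomial time. It would be interesting to know whether $\frac23$ can be attained efficiently, or by a lottery over deterministic exact impartial mechanisms.

## A Proofs Deferred from Section 3

### A.1 Proof of Lemma 3.1

We compare the predecessors of each vertex other than $v$ in the two permutations.

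- A vertex to the left of the old position of $v$, or to the right of its new position, keeps its predecessors.
- Each $a_j$ only loses predecessors.
- Every remaining vertex loses $v$ and gains one of the $a_j$. Such a vertex is not an in-neighbor of $v$, by the choice of $a_1,\dots,a_r$.

Thus, in $\pi'$, every vertex other than $v$ has score at most $M(\pi)+1\le\sigma_{\pi'}(v)$. The in-neighbors of $v$ and the vertices to its right have score at most $M(\pi)\le\sigma_{\pi'}(v)-1$. Hence $v$ replaces the current candidate, whether or not that candidate nominates $v$, and no later vertex replaces $v$. ∎

### A.2 Proof of Lemma 3.2

Write $d,k,t$ for $d_v,k_v,t_v$, and let $N$ be the set of in-neighbors of $v$ outside $Z\cup\{u\}$. Call two permutations in $\Pi(Z)$ equivalent if they agree on the positions of all vertices outside $N\cup\{v\}$ and on the relative order of $N$. Each class has $k+1$ members.

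The number $L$ of vertices of $N\cup\{v\}$ to the right of $u$ is constant on each class, and it is uniformly distributed on $\{0,\dots,k+1\}$. Exactly $L$ members of a class satisfy $u\prec v$. If $L\ge1$, we order these by the position of $v$ to form a chain. This gives (i) and (ii). Moreover, any later member of a chain arises from any earlier one as in Lemma 3.1.

For (iii), let $j\ge1$ and consider only the last $j$ members of a chain. On these, $\sigma(v)$ takes the values $d-t-j+1,\dots,d-t$. Let $b$ be the minimum of $\min\{M,d-t\}$ over these members. Then $b$ lies in the same range, and $X_v\ge b$ on each member.

Suppose that a member $\pi'$ has $\sigma_{\pi'}(v)>b$. Then $b<d-t$, so $b=M(\pi)$ for some member $\pi$. Since $\sigma_\pi(v)\le b$, this member comes before $\pi'$. Lemma 3.1 gives $w(\pi')=v$, so $X_v=d$ on $\pi'$.

The other members number $j+t-(d-b)$. The sum in (iii) is therefore at most
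$$
\bigl(j+t-(d-b)\bigr)(d-b)\le\left\lfloor\frac{(j+t)^2}{4}\right\rfloor .
$$
The final claim follows by applying (iii) to entire chains and using (i). ∎

### A.3 Proof of Corollary 3.3

Let $d_v=\Delta\ge2$ and $Z=\emptyset$, and add an isolated vertex $u$. Placing $u$ in front of a permutation does not change the outcome. The permutations beginning with $u$ form a union of the chains constructed in A.2, all of length $\Delta+1$. By Lemma 3.2(iii),
$$
\Delta-\mathbb E[d_w]\le\frac{\lfloor(\Delta+1)^2/4\rfloor}{\Delta+1}.
$$
The right-hand side equals $\frac23$ for $\Delta=2$, and is at most $\frac{\Delta+1}4\le\frac\Delta3$ for $\Delta\ge3$.

If all outdegrees are positive and $\Delta=1$, then all indegrees are one and every selection is optimal. ∎

## B Proofs Deferred from Section 4

### B.1 Proof of Lemma 4.2

By Lemma 2.1, $\mathbb E[M\mathbf 1_{w=i}]=\mathbb E[\sigma(i)\mathbf 1_{w=i}]\le q_id_i$. For $i\notin Z$, this expectation is also at most $\mathbb E[\sigma(i)]\le d_i/2$. This proves (i).

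Let $Y=d_w$ if $w\in\{u,v\}$, and $Y=M$ otherwise. Then $Y\ge\max\{X_u,X_v\}\ge0$. Under the assumption of (ii), part (i) gives $W(Z)\ge2\,\mathbb E[Y]$. Under the assumption of (iii), we have $q_v<\frac12$, and part (i) gives $W(Z)\ge d_u+2\,\mathbb E[Y\mathbf 1_{w\ne u}]$. Both claims follow because $\mathbb P[u\prec v]=\frac12$. ∎

### B.2 Proof of Theorem 4.1

We first combine Lemmas 3.2 and 4.2 into a single bound. Let $\psi(2)=\frac12$, $\psi(3)=\frac{17}{20}$, and $\psi(k)=\frac k3$ for all other $k\ge0$. Put $\lambda(k,t)=\max\{\ell(k,t),\psi(k)\}$.

**Lemma B.1.** *For distinct $u,v\notin Z$, we have $W(Z)\ge d_u+d_v-\lambda(k_u,t_u)-\lambda(k_v,t_v)$.*

*Proof.* If $q_u,q_v\le\frac12$, this follows from Lemmas 3.2 and 4.2(ii). Otherwise, assume by symmetry that $q_u>\frac12$. By Lemmas 3.2 and 4.2(iii), it suffices to show that
$$
A:=\mathbb E[X_v\mathbf 1_{w=u}\mid u\prec v]\le\psi(k_u).
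$$

Write $k=k_u$. Considering the order of $u$, $v$, and the $k$ in-neighbors of $u$ outside $Z\cup\{v\}$ gives
$$
\mathbb P[\sigma(u)=j\mid u\prec v]=\frac{2(k+1-j)}{(k+1)(k+2)}\quad(0\le j\le k),\qquad \mathbb E[\sigma(u)\mid u\prec v]=\frac k3. \tag{2}
$$
If $w=u$, then $X_v=\min\{\sigma(u),d_v-t_v\}$. Hence $A\le\frac k3$, and only $k\in\{2,3\}$ remains.

If $k_v=0$, then $d_v-t_v\le1$. Thus $A\le\mathbb P[\sigma(u)\ge1\mid u\prec v]$, which is $\frac12$ for $k=2$ and $\frac35$ for $k=3$.

If $k_v\ge1$, let $a\notin Z\cup\{u\}$ be an in-neighbor of $v$. Among the permutations with $u\prec v$ and $\sigma(u)=1$, at least half satisfy $a\prec v$. Indeed, when $v\prec a$, exchanging $a$ and $v$ preserves both conditions. In those with $a\prec v$, we have $w\ne u$ by (1). Therefore
$$
A\le\frac k3-\frac12\,\mathbb P[\sigma(u)=1\mid u\prec v],
$$
which is $\frac23-\frac16=\frac12$ for $k=2$ and $1-\frac3{20}=\frac{17}{20}$ for $k=3$. ∎

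We now prove the theorem.

**Exactness and impartiality.** Each $r^z$ is a probability distribution, so $\sum_if_i(G)=2$. Moreover, $0\le f_i(G)\le\frac2n\bigl(1+(n-1)c\bigr)=1$.

For $z\ne i$, the value $r^z_i$ depends only on $G_{-i}$, by Lemma 2.1. For $z=i$, the entire vector $q^i$ depends only on $G_{-i}$, because $i$ is last. The same then holds for $r^i_i$, and the mechanism is impartial.

**Reduction.** Let $V_z=\sum_ir^z_id_i$. We must show that $\sum_zV_z\ge\frac n3\Delta_2$.

If $z$ is last, then $d_w\ge M\ge d_z$. Consequently, all summands in
$$
V_z=d_z+\sum_{i\ne z}\min\{q^z_i,c\}(d_i-d_z)
$$
are nonnegative, and $V_z\ge d_z$. Since $\min\{q^z_i,c\}\ge2c\min\{q^z_i,\frac12\}$ and $\sum_{i\ne z}\min\{q^z_i,\frac12\}\le1-q^z_z$, the same identity gives
$$
V_z\ge c\,W(\{z\})+(1-2c)\,d_z. \tag{3}
$$
As $r^z_z\ge q^z_z$, we also have
$$
V_z\ge\sum_{i\in[n]}\min\{q^z_i,c\}\,d_i. \tag{4}
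$$

Choose distinct $u,v$ with $d_u\ge d_v$ and $d_u+d_v=\Delta_2$. Let $R=[n]\setminus\{u,v\}$ and $m=n-2$. Since $V_u+V_v\ge\Delta_2$, it suffices to prove
$$
\sum_{z\in R}V_z\ge\frac{m-1}3\,\Delta_2. \tag{5}
$$
This is trivial for $m\le1$. Assume from now on that $m\ge2$, so $c=\frac m{2(m+1)}\ge\frac13$. By (3), inequality (5) follows from
$$
\sum_{z\in R}W(\{z\})\ge\frac23\Bigl(m-\frac1m\Bigr)\Delta_2. \tag{6}
$$

Whenever $z\in R$ is fixed, we take $Z=\{z\}$ and write $q$ for $q^z$. We will use the following observation:
$$
\text{if $u$ and $v$ each have an in-neighbor other than $z$, then }\mathbb P[M\ge1]\ge\tfrac23. \tag{7}
$$
Indeed, given $u\prec v$, such an in-neighbor of $v$ precedes $v$ with probability at least $\frac23$. The case $v\prec u$ is symmetric.

**Case 1: $d_u\le1$.** For $z\in R$, let $j_z$ be the number of vertices in $\{u,v\}$ with an in-neighbor other than $z$. Then $\sum_{z\in R}j_z\ge(m-1)\Delta_2$, so it suffices to show that $V_z\ge j_z/3$. This is clear if $j_z=0$ or $d_z=1$, so assume otherwise.

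If $j_z=1$, then $\mathbb P[M\ge1]\ge\frac12$, and (4) gives $V_z\ge\min\{\frac12,c\}\ge\frac13$.

Let $j_z=2$. If $q_h\le c$ for all $h$ with $d_h=1$, then (4) and (7) give $V_z\ge\frac23$. Otherwise, take $h$ with $d_h=1$ and $q_h>c$, and note that $h\ne z$. Take $i\in\{u,v\}\setminus\{h\}$, and let $a\ne z$ be the unique in-neighbor of $i$.

- If $a\ne h$, then $i$ follows both $a$ and $h$ with probability $\frac13$. In that event $M=1$, and $w\ne h$ by (1).
- If $a=h$, then $h$ precedes both $i$ and its own in-neighbor with probability at least $\frac13$. In that event $\sigma(h)=0<\sigma(i)$, so again $M=1$ and $w\ne h$.

The vertices of indegree one other than $h$ thus have total probability at least $\frac13$. By (4), $V_z\ge c+\frac13\ge\frac23$.

**Case 2: $d_u\ge2$ and $d_v\le1$.** We show that $W(\{z\})\ge\frac23(d_u+1)$ for each $z\in R$, which implies (6).

If $q_u>\frac12$, then $W(\{z\})\ge d_u\ge\frac23(d_u+1)$. Otherwise, Lemma 4.2(i) gives
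$$
\tfrac12W(\{z\})\ge1-\mathbb P[M=0]+(d_u-1)q_u .
$$
In a permutation with $M=0$, all in-neighbors of $u$ are to its right, and the first of them is not $z$. Exchanging $u$ with this in-neighbor is an injective operation, and by Lemma 3.1 it makes $u$ win. Hence $\mathbb P[M=0]\le q_u$, and
$$
\tfrac12W(\{z\})\ge1+(d_u-2)q_u .
$$
This suffices if $d_u=2$. If $d_u\ge3$, it suffices because $q_u\ge\mathbb P[\sigma(u)\ge2]\ge\frac13$.

**Case 3: $d_v\ge2$.** For $x\in\{u,v\}$, let $a_x$ be the number of in-neighbors of $x$ in $R$. Then $1\le a_x\le m$ and $d_x\ge\max\{a_x,2\}$. Summing Lemma B.1 over $z\in R$ gives
$$
\sum_{z\in R}W(\{z\})\ge m\Delta_2-\Lambda(a_u)-\Lambda(a_v),\qquad \Lambda(a)=(m-a)\lambda(a,0)+a\,\lambda(a-1,1).
$$
Thus the left-hand side of (6) minus its right-hand side is at least $s_u+s_v$, where
$$
s_x=\frac{d_x}3\Bigl(m+\frac2m\Bigr)-\Lambda(a_x).
$$
Evaluating the definitions gives the following table.

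| $a=a_x$ | $\lambda(a,0)$ | $\lambda(a-1,1)$ | $\Lambda(a)$ | lower bound on $s_x$ |
|---|---|---|---|---|
| $1$ | $\frac13$ | $1$ | $\frac{m+2}3$ | $\frac{m^2-2m+4}{3m}$ |
| $2$ | $\frac12$ | $1$ | $\frac{m+2}2$ | $\frac{(m-2)(m-4)}{6m}$ |
| $3$ | $\frac{17}{20}$ | $\frac76$ | $\frac{17m+19}{20}$ | $\frac{3m^2-19m+40}{20m}$ |
| $\ge4$ | $\le\frac a3$ | $\le\frac a3$ | $\le\frac{ma}3$ | $0$ |

For the last row, we use $\ell(3,1)=\frac{13}{10}\le\frac43$ and, for $k\ge4$, the sum-of-squares estimates
$$
\ell(k,0)\le\frac{2k+3}{12}\le\frac k3,\qquad \ell(k,1)\le\frac{(k+3)(2k+5)}{12(k+1)}\le\frac{k+1}3 .
$$
For $m\ne3$, every entry of the last column is nonnegative, and (6) follows.

Now let $m=3$, so that $c=\frac38$. If $a_x=d_x=2$, then $s_x=-\frac1{18}$. In the other cases, $s_x=\frac79$ for $a_x=1$, $s_x=\frac76$ for $(a_x,d_x)=(2,3)$, and $s_x\ge\frac16$ for $a_x=3$. We may therefore assume that $a_x=d_x=2$ for both $x\in\{u,v\}$. In particular, there is no edge between $u$ and $v$.

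The terms $c\,W(\{z\})$ in (3) then fall short of (5) by at most $\frac38\cdot\frac19=\frac1{24}$. If some $z\in R$ has positive indegree, the term $(1-2c)d_z\ge\frac14$ makes up for this.

Otherwise, only $u$ and $v$ have positive indegree. Fix $z\in R$. By (7), $q_u+q_v\ge\frac23$. With probability $\frac14$, vertex $v$ is last among the four vertices other than $z$, and then $\sigma(v)\ge1$. Given this event, $\sigma(u)\le1$ with probability at least $\frac23$, in which case $w=v$ by (1). Thus $q_v\ge\frac16$, and symmetrically $q_u\ge\frac16$. By (4),
$$
V_z\ge2\min\bigl\{\tfrac23,\ \tfrac38+\tfrac16\bigr\}>1 .
$$
The left-hand side of (5) therefore exceeds $3$, while its right-hand side is $\frac83$. ∎

## C Proofs Deferred from Section 5

### C.1 Proof of Theorem 5.1

The probabilities sum to at most two, and impartiality follows from Lemma 2.1. The expected total indegree is $W=W(\emptyset)$. We need one more consequence of Lemma 3.2.

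**Claim C.1.** *Let $Z=\emptyset$, $u\ne v$, and $d_v\ge2$. Conditional on $u\prec v$, both $X_v$ and $\frac34\sigma(u)+X_v\mathbf 1_{w\ne u}$ have expectation at least $\frac34d_v$.*

*Proof.* Write $d=d_v$ and $e=\mathbf 1_{(u,v)\in E}$, so that $k_v=d-e$. For either random variable, define the *deficit* of a chain as the sum, over its members, of $d$ minus that variable. For the first variable, a chain of length $L$ has deficit at most $\lfloor L^2/4\rfloor$.

For the second, let $j$ be the number of members with $\sigma(v)-e\ge\sigma(u)$. These are the last $j$ members, and they satisfy $w\ne u$ by (1). If $j=L$, the deficit is again at most $\lfloor L^2/4\rfloor$. If $j<L$, then $\sigma(u)\ge d-e+1-j$. By Lemma 3.2(iii), the deficit is then at most
$$
(L-j)d+\frac{j^2}4-\frac34L(d-e+1-j)=\frac{L(d-3+3e)}4+\frac{j(3L+j-4d)}4. \tag{8}
$$

If $e=1$, then $L\le d$. Both $\lfloor L^2/4\rfloor$ and (8) are at most $Ld/4$, as required.

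If $e=0$, then $L\le d+1$. For $j<L$ we have $3L+j-4d\le3$, so (8) is at most $(Ld-3)/4$. For either variable, the deficit minus $Ld/4$ is thus at most
$$
\max\Bigl\{\Bigl\lfloor\frac{L^2}4\Bigr\rfloor-\frac{Ld}4,\ -\frac34\Bigr\}.
$$
Since $d\ge2$, this is at most $-\frac12$ for $1\le L\le d-1$, at most $0$ for $L=d$, and at most $\frac{d-1}2$ for $L=d+1$. These bounds sum to zero, and all lengths occur equally often. The claim follows. ∎

Choose distinct $u,v$ with $d_u+d_v=\Delta_2$, and suppose first that $d_u,d_v\ge2$. If $q_u,q_v\le\frac12$, then Lemma 4.2(ii) and the claim give $W\ge\frac34\Delta_2$. Otherwise, assume by symmetry that $q_u>\frac12$. Lemma 4.2(iii), the claim, and (2) give
$$
W\ge d_u+\frac34d_v-\frac34\cdot\frac{k_u}3\ge\frac34\Delta_2 .
$$

It remains to treat $d_u\ge d_v$ with $d_v\le1$. We may assume that $d_u\ge1$.

*If $d_v=0$ or $d_u\ge3$*, then $q_u\ge\mathbb P[\sigma(u)>d_v]\ge\frac12$. Hence $W\ge d_u\ge\frac34\Delta_2$.

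*If $d_u=2$ and $d_v=1$*, let $F$ be the event that $\sigma(u)=0$ and $\sigma(v)=1$. With probability at least $\frac14$, vertex $u$ precedes $v$ and both in-neighbors of $u$. Given this, the in-neighbor $a$ of $v$ precedes $v$ with probability at least $\frac12$, as one sees by exchanging $a$ and $v$ when $v\prec a$. So $\mathbb P[F]\ge\frac18$.

If $q_u>\frac12$, Lemma 4.2(i) gives $W\ge2+2\,\mathbb P[F]\ge\frac94$. Otherwise, we use $q_u\ge\mathbb P[\sigma(u)=2]=\frac13$ and $\mathbb P[M=0]\le\frac13-\mathbb P[F]$ to obtain
$$
W\ge2\bigl(1-\mathbb P[M=0]+q_u\bigr)\ge\tfrac94 .
$$

*If $d_u=d_v=1$*, then $W\ge2\,\mathbb P[M\ge1]$ by Lemma 4.2(i). As the graph is not a cherry, it contains three edges with a common tail, two vertex-disjoint edges, a directed path of length two, or a cycle of length two. In each case, all edges point to the left with probability at most $\frac14$. Hence $W\ge\frac32$. ∎

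### C.2 Proof of Corollary 5.2

Call $i$ *special* if $G_{-i}$ is a cherry with leaf $i$. With $Z=\emptyset$, define
$$
f_i(G)=\frac{12}{13}\min\{1,2q_i\}+\frac1{13}\mathbf 1_{i\text{ is special}} .
$$
This depends only on $G_{-i}$, so $f$ is impartial.

In a cherry, a leaf wins unless the tail follows both leaves, so each leaf has $q_i=\frac13$. By Lemma 2.1, every special vertex has $q_i=\frac13$ and thus $f_i(G)=\frac9{13}$. In particular, all values lie in $[0,1]$.

At most two vertices are special. To see this, let $i$ be special, and let $a$ be the tail of the cherry $G_{-i}$. If $i$ has no outgoing edges, then $G$ is a cherry and only its leaves are special. Otherwise, for each $j\notin\{i,a\}$, the graph $G_{-j}$ contains edges with two different tails, so $j$ is not special. It follows that $\sum_if_i(G)\le\frac{24}{13}+\frac2{13}=2$.

On a cherry, both leaves receive probability $\frac9{13}$. On every other graph, Theorem 5.1 gives a guarantee of $\frac{12}{13}\cdot\frac34=\frac9{13}$. ∎
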